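\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Prime versus prime power pairs]
{A short proof of Suzuki's theorem on prime versus prime power pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki proved the Hardy--Littlewood formula for $p'=p^k+h$, $p^k\le X$,
for almost all $h\le H$, provided $X^{1-1/k+\varepsilon}\le H\le X$.
His proof relies on the Mikawa--Perelli--Pintz estimate for twin primes
and on Kawada's method for the singular series. We give a short proof
that uses neither. It also replaces $X^\varepsilon$ by a power of $\log X$.
\end{abstract}
\maketitle

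\section{Introduction}

Fix an integer $k\ge2$. For $X\ge2$ put $L=\log X$ and $N=X^{1/k}$.
Let $\nu_h(p)$ be the number of nonzero residues $b$ modulo $p$ with
$b^k+h\equiv0$. Define
\[
\sigma_p(h)=\frac p{p-1}\Big(1-\frac{\nu_h(p)}{p-1}\Big)
=1-\frac{p\nu_h(p)-(p-1)}{(p-1)^2},
\qquad \fS(h)=\prod_p\sigma_p(h),
\]
with the primes taken in increasing order. Let $\cI$ be the set of
integers $h\in[1,H]$ for which $t^k+h$ is irreducible over $\mathbb Q$.

\begin{thm}
For every $A>0$ there is $B=B(k,A)$ such that, if
$X^{1-1/k}L^B\le H\le X$, then
\[
\sum_{n\le N}\Lambda(n)\Lambda(n^k+h)=\fS(h)N+O_{k,A}(NL^{-A})
\]
for all but $O_{k,A}(HL^{-A})$ integers $h\in\cI$.
\end{thm}

\subsection*{Previous results}
Liu and Zhan \cite{LZ} (for $k=2$) and Bauer \cite{Ba}, who treated sums
$p^k+p'$, reached the range $H\ge X^{1-1/(2k)+\varepsilon}$. The best
result we know is Suzuki's \cite[Theorem 1]{Su}. It is the theorem above
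for $H\ge X^{1-1/k+\varepsilon}$ and for those $h\in\cI$ with no local
obstruction, so our statement contains it. We know of no other proof.

Suzuki uses the circle method. By a technique of Mikawa and
Mikawa--Peneva, together with Weyl differencing, he reduces his minor arc
estimate to the one for twin primes. Two substantial steps are then
imported. The twin prime estimate is quoted from Mikawa \cite{Mi} and
Perelli and Pintz \cite{PP}. The completion of the singular series is
referred to the method of Kawada \cite{Ka}, which rests on a zero density
estimate for a family of Dedekind zeta functions. The later papers
\cite{MRT,MRSTT} prove stronger estimates of the first kind by longer
arguments. We use none of these results.

\subsection*{What is new}
The proof consists of three lemmas, all proved here in full.
\begin{enumerate}
\item Lemma \ref{lem:short} replaces the twin prime estimate. Since
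$H\ge X^{1/2}L^B$, the textbook proof of Vinogradov's bound for
$\sum\Lambda(m)e(m\alpha)$ already suffices, once a weight of total
variation $O(X/H)$ is inserted.
\item Lemma \ref{lem:weyl} passes to $k$-th powers with one application
of Weyl's differencing inequality. We difference until the phase is
constant. The coefficients $\Lambda(n)$ then never have to be removed, and
may be arbitrary. The auxiliary positive kernel and the case distinction
of \cite[\S6]{Su} disappear.
\item Lemma \ref{lem:euler} replaces Kawada's method. The residue of a
Dedekind zeta function is determined, up to a tiny error, by polynomially
many coefficients, and in that range the ordinary large sieve applies.
No estimate for the zeros of these functions is needed.
\end{enumerate}
The slightly wider range of $H$ is a by-product. The idea of reducing to
linear correlations by differencing is Suzuki's, following Mikawa and
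Peneva. The approximant $\Lambda_R$ below is Heath-Brown's \cite{HB}.
Applying the large sieve to a high power of a character sum is a classical
device; see \cite[\S2]{GS}, following Elliott, for short Euler products
obtained from the large sieve together with zero density estimates.

\section{Notation and standard facts}

We may assume that $X$ is large and, after changing $B$ by $1$, that $H$
is an integer. Put
\[
P=L^B,\qquad R=N^{1/10}\le X^{1/20},\qquad J=\lfloor X^{2/5}\rfloor,
\qquad\text{so that}\quad H\ge PN^{k-1}\ge PX^{1/2}.
\]
We write $e(\theta)=e^{2\pi i\theta}$, $\|\theta\|$ for the distance to
the nearest integer, and $\tau_j$ for the $j$-fold divisor function.
The letter $C$ denotes an arbitrary fixed positive number. Implied
constants may depend on $k,A,B,C$. Besides the elementary bound
$\sum_{n\le y}\tau_j(n)^2\ll_j y(\log 2y)^{j^2}$, we quote the following.

\smallskip\noindent
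\emph{Vinogradov's lemma} \cite[Lemma 2.2]{Va}. If $(a,q)=1$,
$|\alpha-a/q|\le q^{-2}$ and $1\le U\le H$, then
\begin{equation}\label{vin}
\sum_{u\le U}\min\big(H/u,\|u\alpha\|^{-1}\big)\ll(H/q+U+q)\log(2qU).
\end{equation}

\noindent
\emph{The large sieve} \cite[Theorem 7.13]{IK}. For complex $b_n$,
\begin{equation}\label{ls}
\sum_{p\le Q}\ \sum_{\chi\ne\chi_0\bmod p}
\Big|\sum_{n\le M}b_n\chi(n)\Big|^2\ll(Q^2+M)\sum_{n\le M}|b_n|^2 .
\end{equation}

\noindent
\emph{Primes in progressions.} By the Bombieri--Vinogradov theorem
\cite[Theorem 17.1]{IK},
\begin{equation}\label{bv}
\sum_{q\le R}E(q)\ll NL^{-C},\qquad
E(q)=\max_{(b,q)=1}\Big|\psi(N;q,b)-\frac N{\phi(q)}\Big|.
\end{equation}
The Siegel--Walfisz theorem holds in almost all short intervals: for
$q\le L^C$ and $(b,q)=1$,
\begin{equation}\label{sw}
\sum_{1\le y\le2X}\Big|\psi(y+J;q,b)-\psi(y;q,b)-\frac J{\phi(q)}\Big|
\ll XJL^{-C}.
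\end{equation}
This is a standard consequence of the zero-free region and density
theorems for Dirichlet $L$-functions. It follows from
\cite[Theorem 1.1]{Ko}, which gives the same average bound for primes over
$x\le y\le2x$ whenever $q^2x^{1/6+\varepsilon}\le J\le x$. (The terms
$y\le X^{1/2}$ and the higher prime powers contribute $O(JX^{1/2}L)$.)

\smallskip\noindent
\emph{Dedekind zeta functions.} Let $K$ be a number field of degree $k$
and discriminant $D_K$, and let $\kappa$ be the residue of $\zeta_K$ at its
only pole $s=1$. Then $\zeta_K$ has polynomial growth in vertical strips,
and
\begin{equation}\label{ded}
\zeta_K(\tfrac12+it)\ll|D_K|(1+|t|)^k,\qquad
\kappa=\prod_p\kappa_p,\quad
\kappa_p=\Big(1-\frac1p\Big)\prod_{\fp\mid p}
\Big(1-\frac1{\mathrm N\fp}\Big)^{-1}.
\end{equation}
The first is a weak form of the convexity bound \cite[Theorem 4]{Ra}.
The second is Mertens' theorem for $K$ \cite{Ro} divided by that for
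$\mathbb Q$. We need no rate of convergence in it.

\section{Short exponential sums}

Let $c_q(m)=\sum^*_{a\bmod q}e(am/q)$, where the star restricts to reduced
residues, and put
\[
\Lambda_R(m)=\sum_{q\le R}\frac{\mu(q)}{\phi(q)}c_q(m),\qquad
f=(\Lambda-\Lambda_R)1_{[1,2X]}.
\]
Clearly $f\ll R$. Since $c_q(m)=\sum_{u\mid(q,m)}u\mu(q/u)$, we can write
\begin{equation}\label{typeI}
\Lambda_R(m)=\sum_{u\mid m,\ u\le R}\gamma_u,\qquad\gamma_u\ll L^2 .
\end{equation}
The reduced fractions $a/q$ with $q\le R$ are $R^{-2}$-separated modulo
$1$. Summing geometric series, we get for each of them and each interval
$I$ of integers
\begin{equation}\label{model}
\sum_{m\in I}\Lambda_R(m)e(ma/q)=\frac{\mu(q)}{\phi(q)}|I|+O(R^3).
\end{equation}
Multiplying by $\mu(q)/\phi(q)$ and summing over $a/q$ gives
$\sum_{m\in I}\Lambda_R(m)^2\ll|I|L+R^4$. Hence
\begin{equation}\label{l2}
\sum_{x<m\le x+2H}f(m)^2\ll HL^2\qquad(x\in\mathbb Z).
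\end{equation}
Define
\[
F_x(\alpha)=\sum_{x<m\le x+2H}f(m)e(m\alpha),\qquad
\cF(\alpha)=\sum_{x\in\mathbb Z}|F_x(\alpha)|^2 .
\]
Only $O(X)$ values of $x$ contribute, so \eqref{l2} gives
\begin{equation}\label{triv}
F_x(\alpha)\ll HL,\qquad\int_0^1\cF\ll XHL^2 .
\end{equation}

\begin{lem}\label{lem:short}
Uniformly in $\alpha$, we have $\cF(\alpha)\ll XH^2L^6P^{-1/2}$.
\end{lem}

\begin{proof}
Fix $\alpha$. Put
$w(m)=(H^2L)^{-1}\sum_{m-2H\le x<m}\overline{F_x(\alpha)}$ for
$1\le m\le2X$, and $w(m)=0$ otherwise. By \eqref{triv}, $w$ is bounded
and has total variation $\sum_m|w(m+1)-w(m)|\ll X/H$. Moreover
\[
\cF(\alpha)=H^2L\,S,\qquad S=\sum_mf(m)w(m)e(m\alpha).
\]
We must show that $S\ll XL^5P^{-1/2}$. By Dirichlet's theorem,
$\alpha=a/q+\beta$ with $(a,q)=1$, $q\le H/P$ and $|\beta|\le P/(qH)$.

\emph{Case $q\le P$.} The weight $w(m)e(m\beta)$ has total variation
$O(XP/H)$. Write $\sum_m=J^{-1}\sum_y\sum_{y<m\le y+J}$ and replace this
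weight by its value at $y$. As $f\ll R$, we obtain
\[
S\ll\frac1J\sum_{1\le y\le2X-J}\Big|\sum_{y<m\le y+J}f(m)e(ma/q)\Big|
+\frac{RJXP}H .
\]
The last term is $O(X^{19/20}P)$. Splitting into residue classes modulo
$q$, we see that $\Lambda$ contributes the main term $J\mu(q)/\phi(q)$ to
the inner sum. By \eqref{model}, so does $\Lambda_R$. These cancel, and
\eqref{sw} with $C=2B$ gives $S\ll X/P$.

\emph{Case $q>P$.} By \eqref{vin} and $H\ge PX^{1/2}$,
\[
\Sigma:=\sum_{u\le\sqrt{2X}}\min\Big(\frac Xu,\frac X{H\|u\alpha\|}\Big)
\ll\frac XH\Big(\frac Hq+X^{1/2}+q\Big)L\ll\frac{XL}P .
\]
For each $u\ge1$ the function $v\mapsto w(uv)$ is bounded, is supported on
$1\le v\le2X/u$, and has total variation $O(X/H)$. Partial summation
therefore shows that, over any interval of $v$,
\begin{equation}\label{ps}
\sum_vw(uv)e(v\theta)\ll\frac X{H\|\theta\|},\qquad
\sum_vw(uv)\overline{w(u'v)}e(v\theta)\ll\frac X{H\|\theta\|}.
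\end{equation}
Now use Vaughan's identity with $Z=X^{1/4}$, where subscripts restrict
the support:
\[
\Lambda=\Lambda_{\le Z}+\mu_{\le Z}*\log-\mu_{\le Z}*\Lambda_{\le Z}*1
+\mu_{>Z}*(\Lambda_{>Z}*1).
\]
The first term contributes $O(Z)$ to $S$. The next two terms, and also
$\Lambda_R$ by \eqref{typeI}, are convolutions of $1$ or $\log$ with a
sequence of size $O(L^2)$ supported on $u\le X^{1/2}$. By \eqref{ps} they
contribute $O(L^3\Sigma)=O(XL^4/P)$.

The last term gives $O(L^2)$ sums
\[
S'=\sum_{U<u\le2U}\ \sum_{V<v\le2V}\xi_u\eta_v\,w(uv)e(uv\alpha),
\qquad\xi_u,\eta_v\ll L,\quad U,V\ge Z,\quad UV\le2X.
\]
By symmetry assume $U\le V$, so that $U\le\sqrt{2X}$. Apply
Cauchy--Schwarz in $v$. For $u\ne u'$ use \eqref{ps} and the trivial bound
$V\le2X/|u-u'|$. This gives
\[
|S'|^2\ll VL^4\sum_{u,u'}
\Big|\sum_{V<v\le2V}w(uv)\overline{w(u'v)}e((u-u')v\alpha)\Big|
\ll UVL^4(V+\Sigma)\ll\frac{X^2L^5}P ,
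\]
since $V\le 2X/Z$. Hence $S\ll XL^5P^{-1/2}$.
\end{proof}

\section{Passing to $k$-th powers}

\begin{lem}\label{lem:weyl}
Let $C\ge2$ and $B\ge2^{k+1}(kC+k^2+4)$. For any complex numbers $a_n$
with $|a_n|\le1$,
\[
\sum_{1\le h\le H}|S(h)|^2\ll HN^2L^{-C},\qquad\text{where}\quad
S(h)=\sum_{n\le N}a_nf(n^k+h).
\]
\end{lem}

\begin{proof}
Let $\delta=L^{-C}$. By Cauchy--Schwarz and \eqref{l2}, the terms
$n\le\delta N$ contribute $O(\delta^2N^2HL^2)$, which is acceptable. So we
assume that $a_n=0$ unless $\delta N<n\le N$. Put
\[
G_x(\alpha)=\sum_{x<n^k\le x+H}a_ne(-n^k\alpha),\qquad
\cG(\alpha)=\sum_{x\in\mathbb Z}|G_x(\alpha)|^2 .
\]
Each $n^k$ lies in exactly $H$ of the intervals $(x,x+H]$. So for
$1\le h\le H$, the $h$-th Fourier coefficient of $\sum_xF_xG_x$ is $HS(h)$.
Bessel's inequality and Cauchy--Schwarz in $x$ give
\begin{equation}\label{bessel}
H^2\sum_{h\le H}|S(h)|^2\le\int_0^1\cF\cG .
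\end{equation}

If $n$ and $n+d$ occur in the same $G_x$, then
$|d|\le Y:=H/(\delta N)^{k-1}$. Note that $Y\ge P$. Thus
\[
\cG(\alpha)=H\sum_{|d|\le Y}\ \sum_{n\le N}b_d(n)\,
e\big(((n+d)^k-n^k)\alpha\big),
\]
with $|b_d(n)|\le1$ independent of $\alpha$. Put $r=2^{k-1}$ and
$\Delta_ug(n)=g(n+u)\overline{g(n)}$. For $g$ supported on $[1,N]$,
squaring $k-1$ times and using Cauchy--Schwarz gives Weyl's differencing
inequality
\[
\Big|\sum_ng(n)\Big|^r\ll N^{r-k}\sum_{|u_1|,\dots,|u_{k-1}|\le N}\
\sum_n\Delta_{u_1}\cdots\Delta_{u_{k-1}}g(n).
\]
These $k-1$ differences turn $(n+d)^k-n^k$ into the constant
$k!\,du_1\cdots u_{k-1}$. So H\"older's inequality in $d$ yields, with
$M=YN^{k-1}=\delta^{1-k}H$,
\[
\cG(\alpha)^r\ll\frac{(HYN)^r}M\sum_{|d|\le Y}\
\sum_{|u_1|,\dots,|u_{k-1}|\le N}b(d,\mathbf u)\,
e(k!\,du_1\cdots u_{k-1}\alpha).
\]
Here the right side is nonnegative, and $|b(d,\mathbf u)|\le1$ is
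independent of $\alpha$.

Multiply by $\cF\ge0$ and integrate. The product $du_1\cdots u_{k-1}$
vanishes for $O(M/Y+M/N)=O(M/P)$ tuples. Otherwise it is an integer $m$
with $0<|m|\le M$, and each such value is taken $O(\tau_k(|m|))$ times.
By Cauchy--Schwarz, Bessel's inequality, \eqref{triv} and
Lemma~\ref{lem:short},
\begin{align*}
\frac1{(HYN)^r}\int_0^1\cF\cG^r
&\ll\frac1P\int_0^1\cF+\frac1M\sum_{0<|m|\le M}\tau_k(|m|)\,
|\widehat{\cF}(k!\,m)|\\
&\ll\frac{XHL^2}P+\frac{L^{k^2}}{H^{1/2}}
\Big(\sup\cF\cdot\int_0^1\cF\Big)^{1/2}
\ll XHL^{k^2+4}P^{-1/4}.
\end{align*}
Finally, H\"older's inequality gives
\[
\int_0^1\cF\cG\le\Big(\int_0^1\cF\Big)^{1-1/r}
\Big(\int_0^1\cF\cG^r\Big)^{1/r}
\ll H^2\,YNX\,L^{k^2+4}P^{-1/(4r)} .
\]
Since $YNX=L^{(k-1)C}HN^2$, the lemma follows from \eqref{bessel} and the
choice of $B$.
\end{proof}

\section{Short Euler products}

Put $z=\exp(\sqrt L)$. Let $s_p(h)=\sum_\chi\chi(-h)$, where $\chi$ runs
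over the fewer than $k$ nonprincipal characters modulo $p$ with
$\chi^k=\chi_0$. Then $s_p(h)=\nu_h(p)-1$ for $p\nmid h$, and $s_p(h)=0$
for $p\mid h$.

\begin{lem}\label{lem:euler}
Fix a sign $\pm$. For each $h\in\cI$ let $g_h$ be a multiplicative
function with $|g_h|\le\tau_{4k}$ and $g_h(p)=\pm s_p(h)+O(1/p)$ for
$p\nmid kh$. Let $W\colon\mathbb N\to[0,1]$ be independent of $h$, vanish
for $n>X^{4k}$, and satisfy $1-W(n)\le n/R$. Then for all but
$O(HL^{-C})$ integers $h\in\cI$,
\[
\sum_n\frac{g_h(n)}nW(n)=\prod_{p\le z}\ \sum_{i\ge0}\frac{g_h(p^i)}{p^i}
+O(L^{-C}).
\]
\end{lem}

\begin{proof}
Call $n$ smooth if it has no prime factor above $z$. The product is the
sum of $g_h(n)/n$ over smooth $n$. With $\eta=1/\log z=L^{-1/2}$ we have
$1-W(n)\le(n/R)^\eta$, and $p^\eta\le e$ for $p\le z$. So the smooth terms
on the left differ from the product by at most
\[
R^{-\eta}\prod_{p\le z}(1-p^{\eta-1})^{-4k}
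\ll L^{O(1)}\exp\big(-\sqrt L/(10k)\big)\ll L^{-C}.
\]

Write every other $n\le X^{4k}$ as $mp$, where $p>z$ is its largest prime
factor. Replace $g_h(mp)$ by $\pm g_h(m)s_p(h)$. The error is
$O(\tau_{4k}(m)/p)$, except for the $O(L)$ primes dividing $khm$, where it
is $O(\tau_{4k}(m))$. The total cost is $O(L^{O(1)}/z)$. What remains is
in absolute value at most
\begin{equation}\label{rough}
\sum_{m\le X^{4k}}\frac{\tau_{4k}(m)}m\,|V_m(h)|,\qquad
V_m(h)=\sum_{z<p\le X^{4k}}\frac{\theta_{m,p}}p\,s_p(h),
\end{equation}
with $\theta_{m,p}\in[0,1]$ independent of $h$.

Fix $m$. Let $\epsilon_h$ be the sign of $V_m(h)$, and put
$D(\chi)=\sum_{h\le H}\epsilon_h\chi(h)$. Take $j=16k$, so that
$H^j\ge X^{8k}$. The power $D(\chi)^j$ is a character sum of length $H^j$
with coefficients bounded by $\tau_j$. So \eqref{ls} gives
$\sum_{p\le X^{4k}}\sum_\chi|D(\chi)|^{2j}\ll H^{2j}L^{j^2}$. By H\"older's
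inequality, with $\chi$ running over the characters in $s_p$,
\[
\sum_{h\le H}|V_m(h)|\le\sum_{z<p\le X^{4k}}\sum_\chi\frac{|D(\chi)|}p
\ll\Big(\sum_{p>z}p^{-\frac{2j}{2j-1}}\Big)^{\frac{2j-1}{2j}}HL^{j/2}
\ll HL^{j/2}z^{-1/(2j)} .
\]
Hence the sum of \eqref{rough} over $h\le H$ is $O(HL^{-2C})$. So
\eqref{rough} exceeds $L^{-C}$ for only $O(HL^{-C})$ values of $h$.
\end{proof}

\section{Proof of the theorem}

In this section ``almost all $h$'' means all but $O(HL^{-A})$ elements
of $\cI$.

\subsection*{Step 1: the main term}
Apply Lemma \ref{lem:weyl} with $a_n=\Lambda(n)/L$ and $C=3A+2$. This
fixes $B$. By Chebyshev's inequality, for almost all $h$,
\begin{equation}\label{replace}
\sum_{n\le N}\Lambda(n)\Lambda(n^k+h)
=\sum_{q\le R}\frac{\mu(q)}{\phi(q)}\sum_{n\le N}\Lambda(n)c_q(n^k+h)
+O(NL^{-A}).
\end{equation}
Put $t_h(q)=\mu(q)^2\prod_{p\mid q}(\sigma_p(h)-1)$. Recall that $c_p(m)$
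equals $p-1$ if $p\mid m$ and $-1$ otherwise. So for squarefree $q$ the
Chinese remainder theorem gives
\[
\frac{\mu(q)}{\phi(q)^2}\sideset{}{^*}\sum_{b\bmod q}c_q(b^k+h)=t_h(q),
\qquad
\frac1{\phi(q)}\sideset{}{^*}\sum_{b\bmod q}|c_q(b^k+h)|\le\tau_{k+1}(q).
\]
Splitting $n$ into classes modulo $q$, we find that the double sum in
\eqref{replace} equals
\[
N\sum_{q\le R}t_h(q)+O\Big(RL^2+\sum_{q\le R}\tau_{k+1}(q)E(q)\Big).
\]
The error is $O(NL^{-A})$ by Cauchy--Schwarz, \eqref{bv} and the trivial
bound $E(q)\ll NL/q$.

The function $g_h(q)=q\,t_h(q)$ satisfies $|g_h(p)|\le4k$, and
$g_h(p)=-s_p(h)+O(1/p)$ for $p\nmid h$. So Lemma \ref{lem:euler} applies
with $W=1_{[1,R]}$. We conclude that, for almost all $h$,
\begin{equation}\label{almost}
\sum_{n\le N}\Lambda(n)\Lambda(n^k+h)=N\prod_{p\le z}\sigma_p(h)+O(NL^{-A}).
\end{equation}

\subsection*{Step 2: the primes above $z$}
Let $h\in\cI$ and $K=\mathbb Q[t]/(t^k+h)$. Write
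$\zeta_K(s)/\zeta(s)=\sum_n\lambda_h(n)n^{-s}$. Then $\lambda_h$ is
multiplicative, $|\lambda_h|\le\tau_{k+1}$, and
$\sum_i\lambda_h(p^i)p^{-i}=\kappa_p$. The polynomial $t^k+h$ has
discriminant $\pm k^kh^{k-1}$. Hence $D_K\ll X^{k-1}$, and Dedekind's
factorization theorem gives $\lambda_h(p)=\nu_h(p)-1=s_p(h)$ for
$p\nmid kh$.

Put $T=X^{2k}$. The coefficients of $\zeta_K$ are $\lambda_h*1$. By Mellin
inversion, a shift to $\operatorname{Re}s=1/2$, and \eqref{ded},
\[
\sum_n\frac{\lambda_h(n)}n\cdot\frac{n/T}{e^{n/T}-1}
=\frac1T\sum_m(\lambda_h*1)(m)e^{-m/T}
=\frac1{2\pi i}\int_{(2)}\zeta_K(s)\Gamma(s)T^{s-1}\,ds
=\kappa+O(1/X).
\]
The terms $n>T^2=X^{4k}$ on the left contribute $O(1/X)$. Also
$1-y\le y/(e^y-1)\le1$ for $y>0$. So Lemma \ref{lem:euler} applies with
$g_h=\lambda_h$ and $W(n)=1_{n\le T^2}\,(n/T)/(e^{n/T}-1)$. For almost all
$h$ it gives
\[
\prod_p\kappa_p=\kappa=\prod_{p\le z}\kappa_p+O(L^{-A-2}).
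\]
Since $\prod_{p\le z}\kappa_p\ge\prod_{p\le z}(1-1/p)\gg1/L$, it follows
that $\prod_{p>z}\kappa_p=1+O(L^{-A-1})$.

For $p\nmid kh$ we have $\sigma_p(h)=1-s_p(h)/p+O(p^{-2})$ and
$\kappa_p=1+s_p(h)/p+O(p^{-2})$. For the $O(L)$ primes dividing $kh$, both
are $1+O(1/p)$. Thus $\prod_{p>z}\sigma_p(h)\kappa_p=1+O(L/z)$. In
particular $\fS(h)$ converges for every $h\in\cI$, and for almost all $h$
\[
\prod_{p>z}\sigma_p(h)=1+O(L^{-A-1}).
\]
As $0\le\prod_{p\le z}\sigma_p(h)\le\prod_{p\le z}(1-1/p)^{-1}\ll L$, we
get $\prod_{p\le z}\sigma_p(h)=\fS(h)+O(L^{-A})$ for almost all $h$.
Inserting this in \eqref{almost} proves the theorem. \qed

\end{document}
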